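\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bG}{{\bf G}}
\newcommand{\sG}{{\sf G}}
\newcommand{\sA}{{\sf A}}

\begin{document}

\title{Open random band matrices with arbitrary channels:\\
the average $S$-matrix, its poles, and the largest resonance gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scattering by a Gaussian band matrix with a finite fraction $m$ of open channels
is treated rigorously, for any arrangement of the channels and any diverging
bandwidth. The average $S$-matrix and its pole distribution reduce to those of
the GOE if and only if the local density of channels is asymptotically uniform.
For positive semidefinite variance profiles and
$m\le\frac12(1+\gamma/\sqrt{\gamma^2+4})$, with $\gamma$ the coupling strength,
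the GOE has the largest possible gap between the cloud of poles and the real
axis. Any nonuniformity narrows the gap at least quadratically. Both the
threshold and the quadratic rate are sharp.
\end{abstract}
\maketitle

{\bf 1.} Resonance scattering in a chaotic system with time-reversal symmetry is
commonly described by the effective Hamiltonian and the scattering matrix
\cite{MW,SZ}
\begin{equation}\label{ham}
 {\cal H}=H-iVV^T ,\qquad S(z)=1-2iV^T(z-{\cal H})^{-1}V .
\end{equation}
The real symmetric $N\times N$ matrix $H$ describes the closed system, and the
real $N\times M$ matrix $V$ couples it to $M$ channels. The eigenvalues
${\cal E}_n$ of ${\cal H}$ are the poles of $S$.

Suppose that $H$ is drawn from the Gaussian Orthogonal Ensemble (GOE) and that
$M/N$ stays finite. The poles then fill a cloud separated from the real axis by a
gap, which sets the energy scale of scattering fluctuations \cite{HILSS,LSSS}
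(see \cite{FS} for a review). Hall and Ho \cite{HH} derived the shape and density
of such clouds rigorously for the corresponding free operator.

Savin \cite{Savin} replaced the GOE by a random band matrix in order to model
preequilibrium scattering. From a replica saddle point he concluded that, for
orthogonal channel vectors of equal length, the band only rescales the GOE
results for $\langle S\rangle$ and for the poles. Resonances of disordered samples
with attached leads have since been studied with the $\sigma$-model \cite{FST,KO}.
On the mathematical side, limiting spectra are now known for polynomials in GUE
matrices \cite{CKMYZ}, and for independent entries with a general variance profile
and a diagonal deformation \cite{HS}. The elliptic law is also proved in \cite{HS}
for any diverging bandwidth. These theorems do not cover (\ref{ham}), where the
random part is symmetric and the deformation need not be diagonal.

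This Letter treats (\ref{ham}) for every arrangement of the channels. We find the
exact condition under which the result of \cite{Savin} holds; orthogonality alone
is not enough. Our main result concerns the arrangements which violate this
condition. Up to an explicit threshold in $M/N$, and for positive semidefinite
profiles, all of them have a strictly smaller gap than the GOE. We know of no
earlier inequality of this kind.

\medskip
{\bf 2.} Let the $H_{nk}$, $n\le k$, be independent centred Gaussian variables with
$\langle H_{nk}^2\rangle=J_{nk}(1+\delta_{nk})$. We use the rescaled units of
\cite{Savin}, in which $\sum_kJ_{nk}=1$. The bandwidth $b$ enters through the
following assumption. The basis splits into cells $I$ of $b$ to $2b$ states such
that, with a fixed $C_0$,
\begin{equation}\label{band}
 J_{nk}\ge\frac1{C_0b}\quad\mbox{for $n,k$ in one cell},\qquad
 \sum_I\max_{k\in I}J_{nk}\le\frac{C_0}b\quad\mbox{for all } n .
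\end{equation}
This covers the usual band profiles in any dimension, as well as coupled GOE
blocks \cite{NVWY}. As in \cite{Savin}, $V^TV=\gamma>0$, so that $VV^T=\gamma P$
with a real orthogonal projection $P$. We put $Q=1-P$. The limit is $b\to\infty$,
$M/N\to m\in(0,1)$, with no relation between $b$ and $N$ beyond $b\le N$.

We write $\tr=N^{-1}{\rm Tr}$, $\|Y\|_q=(\tr|Y|^q)^{1/q}$, and $\|Y\|$ for the
operator norm. Vectors are identified with diagonal matrices, $(u,v)=\tr uv$, and
$Ju$ is the vector obtained by applying $J$ to $u$. The maps $Y\mapsto\diag Y$ and
$u\mapsto Ju$ are contractions in all these norms. Constants $C$ do not depend on
$N$ or $b$. The local density of channels and its nonuniformity are
\begin{equation}\label{Delta}
 m_n=(Jp)_n ,\qquad p=\diag P ,\qquad \Delta_N=\frac1N\sum_n|m_n-M/N| .
\end{equation}

We recall the GOE formulas \cite{HILSS,LSSS,HH}, writing $z=x-iy$, so that $y$ is
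half the width. The average $S$-matrix is $S_0=(z-g-i\gamma)/(z-g+i\gamma)$, where
$g=m/(z-g+i\gamma)+(1-m)/(z-g)$ and $\im g<0$. The pole density is
\begin{equation}\label{goe}
 4\pi\rho_0=\frac m{y^2}+\frac{1-m}{(\gamma-y)^2}-1\quad\mbox{for}\quad
 x^2\le f(y)\equiv\frac{4\gamma m}y-\Bigl(\frac my-\frac{1-m}{\gamma-y}+\gamma\Bigr)^2,
 \quad 0<y<\gamma ,
\end{equation}
and zero elsewhere. With $u^2=\gamma m/y$ and $v^2=\gamma(1-m)/(\gamma-y)$ one has
$\gamma^2f=[v^2-(u-\gamma)^2][(u+\gamma)^2-v^2]$. Hence the first zero of $f$ is
simple and occurs at $u-v=\gamma$. This zero is the GOE gap,
\begin{equation}\label{ystar}
 y_*=\gamma mr_1^2 ,\qquad r_1=\frac1{t+\gamma} ,\quad r_2=\frac1t ,
 \qquad\mbox{where $t>0$ solves}\quad mr_1^2+(1-m)r_2^2=1 .
\end{equation}
The product $\theta=r_1r_2$ increases with $m$. It equals one at
\begin{equation}\label{mc}
 m_c=\frac12\Bigl(1+\frac\gamma{\sqrt{\gamma^2+4}}\Bigr) .
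\end{equation}

We shall prove four statements. The first is groundwork for the other three.

{\bf (A)} {\it For any $V$, the matrix $\langle S(z)\rangle$, $\im z\ge0$, and the
empirical distribution of the poles approach deterministic quantities
$1-2iV^T\sG V$ and $\rho_N$, with the errors (\ref{Sres}) and (\ref{poleres}).}

{\bf (B)} {\it The following are equivalent: $\Delta_N\to0$; $\rho_N\to\rho_0$;
$\|\langle S(z)\rangle-S_0(z)\|_1\to0$ for all $z$ with $\im z\ge0$.}

{\bf (C)} {\it Let $J$ be positive semidefinite and $m\le m_c$. Along any sequence
with $\rho_N\to\rho$ and $\Delta_N\to\Delta$, the gap
$y_g=\min\{y:\,x-iy\in{\rm supp}\,\rho\}$ obeys}
\begin{equation}\label{main}
 y_g\le y_*-c_0\Delta^2 ,\qquad c_0=c_0(m,\gamma)>0 .
\end{equation}
{\it Thus $y_g=y_*$ only if $\rho=\rho_0$.}

{\bf (D)} {\it For every $m>m_c$ there is a positive semidefinite band profile, and
a choice of channels, with $y_g>y_*$. For every $m<m_c$ there is such an example
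with an indefinite profile. The exponent $2$ in (\ref{main}) cannot be lowered.}

Gaussian, exponential and triangular profiles are positive semidefinite, while the
sharp cutoff is not. All $m\le\frac12$ are admitted in (C), whatever the coupling.

\medskip
{\bf 3.} We begin with the average resolvent. To treat $S$ and the poles together,
let $\sigma$ be either the number $1$ or the Pauli matrix $\sigma_x$. Put
$\bG=(Z-\sigma\otimes H)^{-1}$, where $Z$ is fixed and $\im Z\ge\eta>0$. Let
$\Sigma[Y]$ be block diagonal with the blocks $\sum_kJ_{nk}\sigma Y_{kk}\sigma$. The
Dyson equation
\begin{equation}\label{dyson}
 \bM=(Z-\Sigma[\bM])^{-1}
\end{equation}
has exactly one solution with $\im\bM<0$ \cite{HRS}. It can be written as
$\bM(Z)={\sf E}(Z-\sigma\otimes h)^{-1}$ \cite{Shl,MS}. Here $h=h^\dagger$,
$\|h\|\le2$, is the matrix of free (semi)circular elements with variances $J_{nk}$.
The expectation ${\sf E}$ onto numerical matrices preserves the trace and
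contracts all the norms $\|\cdot\|_q$. In particular,
$\|\bM(Z)-\bM(Z')\|\le\|Z-Z'\|/\eta\eta'$.

We compare $\langle\bG\rangle$ with $\bM$ by the standard method of \cite{HT,PS}.
Gaussian integration by parts gives
\[
 \bigl(Z-\Sigma[\langle\bG\rangle]\bigr)\langle\bG\rangle=1+\epsilon ,\qquad
 \epsilon=\bigl\langle\Sigma[\bG-\langle\bG\rangle]\,\bG\bigr\rangle
 +\langle{\cal T}\bG\rangle ,\qquad {\cal T}_{nk}=J_{nk}\sigma\bG_{kn}\sigma .
\]
By the Poincar\'e inequality each entry of $\bG$ has variance at most $C/b\eta^4$.
Since $\Sigma$ is block diagonal, the first term of $\epsilon$ has norm at most
$Cb^{-1/2}\eta^{-3}$. The absolute row and column sums of ${\cal T}$ are at most
$C\max_n(\sum_kJ_{nk}^2)^{1/2}\|\bG\|$, so the second term is at most
$Cb^{-1/2}\eta^{-2}$.

The matrix $\bM'=(Z-\Sigma[\langle\bG\rangle])^{-1}$ lies within $\|\epsilon\|/\eta$
of $\langle\bG\rangle$. If $\|\epsilon\|\le\eta^2/2$, uniqueness gives
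$\bM'=\bM(Z+\Sigma[\bM'-\langle\bG\rangle])$, whence
$\|\bM'-\bM\|\le2\|\epsilon\|/\eta^3$. Otherwise we use
$\|\langle\bG\rangle-\bM\|\le2/\eta\le4\|\epsilon\|/\eta^3$. In both cases
\begin{equation}\label{compare}
 \|\langle\bG\rangle-\bM\|\le Cb^{-1/2}(\eta^{-3}+\eta^{-6}) .
\end{equation}

For $\sigma=1$ and $Z=z+i\gamma P$ the solution is
\begin{equation}\label{G}
 \sG=(z+i\gamma P-Jg)^{-1} ,\qquad g=\diag\sG .
\end{equation}
To reach real energies, put ${\cal G}=(z-{\cal H})^{-1}$. The identities
$-\im{\cal G}={\cal G}^\dagger(\im z+VV^T){\cal G}={\cal G}(\im z+VV^T){\cal G}^\dagger$
and the resolvent formula imply
\begin{equation}\label{lip}
 \|S(z)-S(z')\|_1\le2|z-z'|\,[\im\tr{\cal G}(z)\,\im\tr{\cal G}(z')]^{1/2} .
\end{equation}
Following Lloyd \cite{Lloyd}, we write ${\cal G}$ as the mean of
$(z-H-VDV^T)^{-1}$ over a diagonal $D$ with independent standard Cauchy entries. By
(\ref{band}), $H$ contains as an independent summand $C_0^{-1/2}$ times a direct
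sum of GOE blocks. Theorem 2 of \cite{PSSS} states that such a direct sum, plus any
fixed real symmetric matrix, has a mean density of states per site bounded by an
absolute constant. Hence $\langle-\im\tr{\cal G}\rangle\le C$ for $\im z>0$, and
for real $z$ by Fatou's lemma.

The same bound holds with $h$ in place of $H$. Indeed, $w=-\im g$ satisfies
$w_n\ge|g_n|^2(Jw)_n$ by (\ref{G}), so that $w_n(Jw)_n\le1$. Summing over a cell
and using (\ref{band}), we get $\sum_{n\in I}w_n\le Cb$. Thus, for any nonnegative
vector $w$,
\begin{equation}\label{cell}
 w_n(Jw)_n\le1\ \mbox{ for all } n\quad\Longrightarrow\quad
 \tr w\le C ,\quad \|Jw\|\le C .
\end{equation}
By (\ref{lip}), both $\langle S\rangle$ and $V^T\sG V$ are Lipschitz in
$\|\cdot\|_1$ up to the real axis. Applying (\ref{compare}) at $z+ib^{-1/14}$, we
arrive at
\begin{equation}\label{Sres}
 \|\langle S(z)\rangle-1+2iV^T\sG(z)V\|_1\le Cb^{-1/14} ,\qquad \im z\ge0 .
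\end{equation}

\medskip
{\bf 4.} For the poles we use the regularized potential of \cite{HILSS},
$\phi(z,\eta)=\frac12\tr\ln(XX^\dagger+\eta^2)$ with $X=z-{\cal H}$. The pole
density is $\nabla^2\phi(z,0)/2\pi$. Let $\Phi_N$ be the same potential with $h$ in
place of $H$. We define $\rho_N=\nabla^2\Phi_N(z,0)/2\pi$, which is the Brown
measure of $h-i\gamma P$. It is carried by $\{|z|\le2+\gamma,\ \im z\le0\}$ and has
the moments $\int z^k\,d\rho_N=\tr(h-i\gamma P)^k$ \cite{MS}.

Take $\sigma=\sigma_x$ and choose $Z$ so that
\begin{equation}\label{herm}
 \bG=\begin{pmatrix}i\eta&X\\X^\dagger&i\eta\end{pmatrix}^{-1}
 =\begin{pmatrix}-iA&G^\dagger\\G&-iA'\end{pmatrix},\qquad
 G=X^\dagger(XX^\dagger+\eta^2)^{-1} .
\end{equation}
Here $A=\eta(XX^\dagger+\eta^2)^{-1}$ and $A'=\eta(X^\dagger X+\eta^2)^{-1}$. Note
that $\partial_\eta\phi=\tr A$, $2\partial_z\phi=\tr G$, and that $\eta\tr A$
increases with $\eta$. Equation (\ref{dyson}) is invariant under
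$\bM\to\sigma_x\bM^T\sigma_x$. By uniqueness it takes the form
\begin{equation}\label{dyson2}
 \bM=\begin{pmatrix}-i\sA&\sG^\dagger\\\sG&-i\sA^T\end{pmatrix}
 =\begin{pmatrix}i\alpha&\Omega\\\Omega^\dagger&i\alpha\end{pmatrix}^{-1},\qquad
 \Omega=z+i\gamma P-Jg ,\quad \alpha=\eta+Ja ,
\end{equation}
with $\sG=\sG^T$, $\sA>0$, $g=\diag\sG$ and $a=\diag\sA$. The diagonal of
$-\im\bM=\bM\alpha\bM^\dagger$ reads
\begin{equation}\label{ward}
 a=K\alpha ,\qquad K_{nk}=K_{kn}=|\sA_{nk}|^2+|\sG_{nk}|^2 ,
\end{equation}
where $K$ acts on the vector $\alpha$. In particular $a_n\ge a_n^2\alpha_n$, and
(\ref{cell}) yields, for all $z$ and $\eta$,
\begin{equation}\label{weg0}
 \tr\sA\le C ,\qquad\|\alpha\|\le\eta+C ,\qquad
 0\le\Phi_N(z,\eta)-\Phi_N(z,0)\le C\eta .
\end{equation}

For the random matrix, the regularization can be removed thanks to time-reversal
symmetry. Since $X^T=X$, we have $A_{nn}=A'_{nn}$. By the Schur complement formula,
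the $n$-th diagonal $2\times2$ block of $\bG$ is therefore the inverse of
\[
 \begin{pmatrix}i\beta&\zeta-H_{nn}\\\bar\zeta-H_{nn}&i\beta\end{pmatrix},
\]
with $\beta>0$ and $\zeta$ independent of $H_{nn}$. Thus
$A_{nn}=\beta/(\beta^2+|\zeta-H_{nn}|^2)$, whose integral over $H_{nn}$ is at most
$\pi$. As in Wegner's argument \cite{Weg}, this gives
$\langle\tr A\rangle\le C\sqrt b$ for all $\eta$.

At $\eta_1=b^{-1/12}$, eqs.~(\ref{compare}) and (\ref{weg0}) give
$\langle\tr A\rangle\le C$. By monotonicity, $\langle\tr A\rangle\le C\eta_1/\eta$
for $\eta\le\eta_1$. We use the Wegner bound below $\eta=1/b$ and this one above
it, and get $\langle\phi(z,\eta_1)-\phi(z,0)\rangle\le C\eta_1\ln b$. Integration of
(\ref{compare}) from $\eta_1$ to infinity shows that
$|\langle\phi\rangle-\Phi_N|\le C\eta_1$ at $\eta=\eta_1$. The variance of $\phi$
there is at most $C/Nb\eta_1^2$ by the Poincar\'e inequality. Together with
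(\ref{weg0}) this gives, for every smooth test function $\chi$ of compact support,
\begin{equation}\label{poleres}
 \Bigl\langle\Bigl|\frac1N\sum_n\chi({\cal E}_n)-\int\chi\,d\rho_N\Bigr|\Bigr\rangle
 \le Cb^{-1/12}\ln b\int|\nabla^2\chi|\,d^2z .
\end{equation}
This proves (A).

\medskip
{\bf 5.} We now ask when these results reduce to the GOE ones. For $J_{nk}=1/N$ the
solution of (\ref{dyson}) is $\bM_0=\bM_PP+\bM_QQ$, where $\bM_P$ and $\bM_Q$ are
numbers or $2\times2$ matrices. With the actual profile, the $n$-th block of
$\Sigma[\bM_0]$ differs from its GOE value by
$(m_n-M/N)\,\sigma(\bM_P-\bM_Q)\sigma$. The resolvent formula then gives, for
$\eta\ge2$,
\begin{equation}\label{contr}
 \|\bM-\bM_0\|_1\le\tfrac14\bigl(\|\bM-\bM_0\|_1+C\Delta_N\bigr) .
\end{equation}
The same estimate shows that $\bM_P$ and $\bM_Q$ are Lipschitz in $M/N$.

Let $\Delta_N\to0$. The difference $\bM-\bM_0$ is analytic and locally bounded in
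the upper half-plane of $z$ (for $\sigma=1$) or of $i\eta$ (for $\sigma=\sigma_x$).
The logarithm of its norm is subharmonic, so the convergence spreads from
$\eta\ge2$ to the whole half-plane. The Lipschitz bound of paragraph 3 carries it
to real energies. Integration over $\eta$, with the help of (\ref{weg0}), carries
it to $\Phi_N(z,0)$. Both GOE laws follow.

For the converse, put $e=p-M/N$ and expand the moments in noncrossing pairings. Up
to the sixth order, the only traces which depend on $J$ or on the arrangement of
the channels are
\[
 \tr PhPh=(p,Jp) ,\qquad \tr PhPh^3=2(p,Jp) ,\qquad \tr Ph^2Ph^2=M/N+\|Jp\|_2^2 .
\]
The fourth and sixth moments of $\rho_N$ thus differ from their GOE values by
\begin{equation}\label{mom}
 -2\gamma^2(e,Je)\qquad\mbox{and}\qquad c(\gamma)(e,Je)-3\gamma^2\|Je\|_2^2 ,
\end{equation}
with a polynomial $c(\gamma)$. If $\rho_N\to\rho_0$, both differences vanish in the
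limit, and $\Delta_N\le\|Je\|_2\to0$. If instead $\langle S\rangle\to S_0$, then
$\tr P\sG(z)$ tends to its GOE value. By Vitali's theorem so do its Laurent
coefficients $\tr P(h-i\gamma P)^{k-1}=(i/k)\,\partial_\gamma\tr(h-i\gamma P)^k$.
Differentiating (\ref{mom}) in $\gamma$, we again find $\|Je\|_2\to0$. This proves (B).

Channel vectors of uniformly random orientation have $\Delta_N\to0$, and for them
the conclusion of \cite{Savin} is correct. Consider instead channels attached to
individual sites, so that $P$ is diagonal, with a slowly varying density:
$N^{-1}\sum_{nk}J_{nk}|m_n-m_k|\to0$. Estimate (\ref{contr}) then holds for the
trial solution with blocks $p_n\bM_P(m_n)+(1-p_n)\bM_Q(m_n)$, with this sum in
place of $\Delta_N$. In the trace of the trial solution, $p_n$ may be replaced by
$m_n$ with an error of the same order. Consequently
\begin{equation}\label{mix}
 \rho_N-\frac1N\sum_n\rho_0\big|_{m=m_n}\to0 ,
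\end{equation}
where $\rho_0$ at $m=0$ or $1$ is the semicircle law on the line $y=0$ or
$y=\gamma$. For example, let the channels occupy $M$ consecutive sites of a ring
with $b/N\to0$. All assumptions of \cite{Savin} hold, yet the fraction $1-m$ of the
poles approaches the real axis and there is no gap.

\medskip
{\bf 6.} We turn to (C), and assume $J\ge0$ as a matrix. The proof combines three
inequalities on the imaginary axis. Two of them follow from (\ref{dyson2}) alone.

By (\ref{ward}), $\alpha=\eta+JK\alpha$ with $\alpha>0$. The nonnegative matrix $JK$
therefore has spectral radius less than one, as in the Perron--Frobenius argument
of \cite{AEK}. The same is true of the symmetric matrix $J^{1/2}KJ^{1/2}$, so that
\begin{equation}\label{stab}
 (J\bar\xi,KJ\xi)\le(\bar\xi,J\xi)\qquad\mbox{for all complex vectors }\xi .
\end{equation}
The choice $\xi=1$ gives $\|\sG\|_2\le1$ for all $z$ and $\eta$.

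At $z=-iy$ the equation is also invariant under $\bM\to\sigma_y\bM\sigma_y$. Hence
$\sG=-iR$, the matrices $R$ and $\sA$ are real symmetric, and (\ref{dyson2}) becomes
\begin{equation}\label{axis}
 F\equiv R-i\sA=(T+i\alpha)^{-1} ,\qquad T=B+J\diag R ,\qquad B=\gamma P-y .
\end{equation}
Equivalently, $F=(B+w)^{-1}$ with $w=J\bar d+i\eta$ and $d=\diag F$. Put
$s=(d,J\bar d)$. The real part of $\tr F(B+w)=1$ is $s+\eta\tr\sA+\tr RB=1$. Since
$J\ge0$ and $J1=1$, we have $s\ge(\tr R)^2$. This gives the first inequality,
\begin{equation}\label{in1}
 (\tr R)^2\le1-\tr RB .
\end{equation}

Next take a real number $c$ such that $L=B-c>0$, and apply (\ref{stab}) to
$\xi=\bar d+c+i\eta$. Then $J\xi=w+c$ and $F(w+c)=1-FL$. As $K_{nk}=|F_{nk}|^2$, the
left side of (\ref{stab}) equals
\[
 \tr(1-FL)(1-\bar FL)=1-2\tr RL+\tr RLRL+\tr\sA L\sA L .
\]
The right side is $s+2c\tr R+c^2+O(\eta)$. Dropping $\tr\sA L\sA L\ge0$, we obtain
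the second inequality,
\begin{equation}\label{in2}
 \tr RLRL\le\tr RB+c^2+O(\eta) .
\end{equation}

\medskip
{\bf 7.} The third inequality expresses the absence of poles. Fix $y_1$ with
$-\frac12<y_1<y_g$. We show that, along a subsequence and with a suitable
$\eta=\eta_N\to0$,
\begin{equation}\label{in3}
 \tr\Pi\,(R+r^2T-2r)\ge-o(1)
\end{equation}
for almost every $y\in[-1,y_1]$, every $r>0$ and all orthogonal projections $\Pi$.
This would be obvious if $R$ were the inverse of a positive matrix $T$. The
difficulty is that we only know the fraction of poles above $-iy_g$ to vanish.

{\it First, $\sA$ is small.} A related fact for matrices with independent entries
was proved in \cite{AK}. Here we use the two-constants argument of potential
theory \cite{Ran}. At fixed $\eta$ the functions $\Phi_N$ are uniformly Lipschitz.
By (\ref{weg0}), a subsequence converges to some $\Phi$ locally uniformly for
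$\eta\ge0$. The function $\Phi(z,0)$ is harmonic for $\im z>-y_g$. The difference
$U(z,\eta)=\Phi(z,\eta)-\Phi(z,0)$ increases with $\eta$ and is at most $C\eta$. For
$\im z\ge1$ we have $XX^\dagger\ge1$, and so $U\le\eta^2/2$.

For any harmonic function $\psi$, the function $\Phi_N(z,e^{\psi(z)})$ is
subharmonic. Indeed, locally it equals $\frac12\tr\ln W^\dagger W$, where the column
$W=(X,e^{\psi+i\tilde\psi})$ is analytic, and
\[
 \partial\bar\partial\tr\ln W^\dagger W
 =\tr(W^\dagger W)^{-1}\partial W^\dagger
 \bigl[1-W(W^\dagger W)^{-1}W^\dagger\bigr]\partial W\ge0 ,
\]
with $\partial W^\dagger=(\partial W)^\dagger$. Thus $U(z,e^{\psi(z)})$ is
subharmonic for $\im z>-y_g$.

In this half-plane take a closed disc which contains the segment
$\ell=\{-iy:-1\le y\le y_1\}$ in its interior and reaches above $\im z=1$. Choose a
continuous function $0\le\varphi\le1$ on its boundary, equal to one for
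$\im z\le1$ but not everywhere, and extend it harmonically. For $\varepsilon<1$ we
have $U(z,\varepsilon^{1+\varphi})\le C\varepsilon^2$ on the boundary, and hence in
the disc. On a smaller disc containing $\ell$ one has $\varphi\le\varphi_0<1$.
Therefore $U\le C\eta^q$ there, with $q=2/(1+\varphi_0)>1$.

Let $\eta=\eta_N\to0$ so slowly that $|\Phi_N-\Phi|\le\eta_N^q$ on this disc for all
values of the regularization up to $2\eta_N$. By the monotonicity of $\eta\tr\sA$,
the product $\eta\tr\sA\,\ln2$ is at most $\Phi_N(z,2\eta)-\Phi_N(z,\eta)$. We also
integrate $\nabla^2\Phi_N$ by parts against a cutoff function. On a slightly
smaller disc ${\cal D}$, still containing $\ell$, this gives
\begin{equation}\label{small}
 \tr\sA\le C\eta^{q-1} ,\qquad
 \int_{\cal D}\nabla^2\Phi_N(z,\eta)\,d^2z\le C\eta^q .
\end{equation}

{\it Second, $\sG$ is almost analytic.} For the operators (\ref{herm}) built from
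$h$, differentiation gives $\bar\partial G=A'A$ and $\nabla^2\Phi_N=2\tr A'A$. By
H\"older's inequality,
\[
 \|\bar\partial\sG\|_1^2\le\|A'\|\,\|A'^{1/2}A^{1/2}\|_2^2\,\tr A
 \le\frac{\tr\sA}{2\eta}\,\nabla^2\Phi_N .
\]
Hence $\int_{\cal D}\|\bar\partial\sG\|_1^2\,d^2z\le C\eta^{2q-2}\to0$. Take a cutoff
$\chi$ supported in ${\cal D}$ and equal to one near $\ell$. For $z\in\ell$ the
Cauchy--Pompeiu formula reads
\[
 \sG(z)=\frac1\pi\int\frac{\sG\,\bar\partial\chi}{z-\zeta}\,d^2\zeta
 +\frac1\pi\int\frac{\chi\,\bar\partial\sG}{z-\zeta}\,d^2\zeta .
\]
The first term is Lipschitz on $\ell$ in $\|\cdot\|_2$, because $\|\sG\|_2\le1$. The
$\|\cdot\|_1$ norm of the second term, integrated over $\ell$, tends to zero,
because $\int_\ell|dz|/|z-\zeta|$ is square integrable in $\zeta$. Along a further
subsequence this norm tends to zero for almost every $y$. We call such $y$ good.

Put $Y=R+r^2T$. Since $T=B+J\diag R$, for good $y$ and $y'$ we have
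\begin{equation}\label{split}
 Y(y')-Y(y)=Y_2+Y_1 ,\qquad\|Y_2\|_2\le C|y-y'| ,\quad\|Y_1\|_1\to0 ,
\end{equation}
with Hermitian $Y_1$ and $Y_2$.

{\it Third, $Y$ is almost positive.} The real part of (\ref{axis}) is
$RT+\sA\alpha=1$. By (\ref{weg0}) and (\ref{small}),
\begin{equation}\label{RT}
 \|RT-1\|_1\to0 .
\end{equation}
Now $Y^2=(R-r^2T)^2+2r^2(RT+TR)$. Take the trace with a spectral projection of $Y$.
It follows that, for every $\varepsilon>0$, only $o(N)$ eigenvalues of $Y$ have
modulus below $2r-\varepsilon$.

Let $\nu(y)$ be the fraction of negative eigenvalues of $Y(y)$. By Chebyshev's
inequality, at most the fraction $C|y-y'|^2+o(1)$ of the eigenvalues of $Y_1$ and
$Y_2$ exceed $r/2$ in modulus. Weyl's inequalities then give
\[
 \nu(y')\le\nu(y)+C|y-y'|^2+o(1) .
\]
For $y\le-\frac12$ the operator $iG$ is within $O(\eta^2)$ of
$(|y|+\gamma P+ih)^{-1}$, whose Hermitian part is positive. So $R\ge-o(1)$ and
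$T\ge\frac12-o(1)$, whence $\nu=0$. Any good $y$ can be reached from this region
through good points in $k$ steps of length $O(1/k)$. This gives
$\nu(y)\le C/k+o(1)$ for every $k$, that is, $\nu(y)\to0$.

Thus all but $o(N)$ eigenvalues of $Y$ exceed $2r-\varepsilon$. As $\|Y\|_2$ is
bounded, the negative part of $Y-2r$ tends to zero in $\|\cdot\|_1$. This proves
(\ref{in3}).

\medskip
{\bf 8.} We compare the three inequalities with the GOE solution at the top of the
cloud, $R_0=r_1P+r_2Q=(t+\gamma P)^{-1}$. Put
\[
 E=R-R_0 ,\qquad\delta=y-y_* ,\qquad\kappa=\frac1{r_1+r_2} ,\qquad
 \bar r=mr_1+(1-m)r_2 .
\]
From (\ref{ystar}) one finds $\bar r=t+y_*=\kappa(1+\theta)$, while
$\tr R_0^2=1+o(1)$. Hence $B=R_0^{-1}-\bar r-\delta$. In this paragraph $\lesssim$
and $\simeq$ allow an error $C|\delta|+o(1)$, with $C$ depending on $m$ and $\gamma$
only. Then
\[
 \tr RB\simeq1-\bar r^2+\tr E(R_0^{-1}-\bar r) ,\qquad
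 \tr T\simeq\tr R_0^{-1}+\tr E .
\]
In (\ref{in2}) we choose $L=R_0^{-1}-\kappa>0$, that is, $c=\kappa-\bar r-\delta$.
We use (\ref{in3}) with $(\Pi,r)=(P,r_1)$ and $(Q,r_2)$, divide each by $r^2$, and
add the two. The zeroth-order terms cancel in all three inequalities, which become
\begin{align}
 \tr E(R_0^{-1}+\bar r)&\lesssim0 ,\label{l1}\\
 \tr ELEL+\tr E(R_0^{-1}+\bar r-4\kappa+2\kappa^2R_0)&\lesssim0 ,\label{l2}\\
 -\tr E(1+R_0^{-2})&\lesssim0 .\label{l3}
\end{align}

The matrix $R_0$ has only two eigenvalues, so that
$R_0=\kappa^{-1}-\theta R_0^{-1}$ and $\theta R_0^{-2}=\kappa^{-1}R_0^{-1}-1$.
Substituting these relations one verifies the identity
\begin{equation}\label{key}
 (1+\lambda)(R_0^{-1}+\bar r)-4\kappa+2\kappa^2R_0=\mu\,(1+R_0^{-2}) ,
\end{equation}
\[
 \lambda=\kappa^2\theta(1-\theta) ,\qquad
 \mu=\kappa\theta\,[1-\kappa^2\theta(1+\theta)] .
\]
The condition $m\le m_c$ enters here: it means $\theta\le1$, that is,
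$\lambda\ge0$. Also $\mu>0$, since $\kappa^2\theta\le\frac14$. We add $\lambda$ times
(\ref{l1}) and $\mu$ times (\ref{l3}) to (\ref{l2}). All terms linear in $E$ cancel,
and $\tr ELEL\lesssim0$ remains. As $L$ is bounded below,
\begin{equation}\label{E}
 \|E\|_2^2\le C|\delta|+o(1) .
\end{equation}

To relate $E$ to $\Delta_N$, write $TR_0-1=(TR-1)-TE$. By (\ref{RT}), and since
$\|T\|_2$ is bounded, $\|T-R_0^{-1}\|_1\le C\|E\|_2+o(1)$. On the other hand, the
definition of $T$ gives
\[
 T-R_0^{-1}=-(r_2-r_1)(Jp-m)+J\diag E-\delta .
\]
Therefore $\Delta^2\le C|y-y_*|$ for almost every $y\in(-\frac12,y_*)$ with $y<y_g$.

If $y_g<y_*$, we let $y$ increase to $y_g$ and obtain (\ref{main}). If $y_g\ge y_*$,
we let $y$ increase to $y_*$ and obtain $\Delta=0$. Then $\rho=\rho_0$ by (B), so
that $y_g=y_*$. This proves (C).

\medskip
{\bf 9.} It remains to construct the examples in (D). On a ring of even length
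$N\ge8b$ take
\begin{equation}\label{ex}
 J_{nk}=\bigl[1+j(-1)^{n-k}\bigr]\,\frac1{4b}\Bigl(1-\frac{|n-k|}{4b}\Bigr)_+ ,
 \qquad|j|\le\tfrac12 .
\end{equation}
This profile obeys (\ref{band}), and it is positive semidefinite for $j\ge0$. On
vectors which depend only on the parity of the site it acts as a $2\times2$ matrix
$\hat J$, with the eigenvalues $1$ and $j$. Let $P$ be a direct sum of projections
on the even and the odd sites, with the constant diagonals $m_\pm=m\pm\varepsilon$.
These exist by the Schur--Horn theorem, once $m_\pm$ are changed by $O(1/N)$; the
change does not affect what follows. Then $\Delta=|j|\varepsilon$.

Equation (\ref{dyson2}) reduces to
\begin{equation}\label{two}
 \omega=z-\hat Jg ,\quad\alpha=\eta+\hat J(k\alpha) ,\quad
 g_\pm=\frac{m_\pm(\bar\omega_\pm-i\gamma)}{D_\pm}+\frac{(1-m_\pm)\bar\omega_\pm}{D'_\pm} ,
 \quad k_\pm=\frac{m_\pm}{D_\pm}+\frac{1-m_\pm}{D'_\pm} ,
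\end{equation}
where $D_\pm=|\omega_\pm+i\gamma|^2+\alpha_\pm^2$ and
$D'_\pm=|\omega_\pm|^2+\alpha_\pm^2$. Call a solution with $\eta=\alpha=0$ stable if
the Perron root $\Lambda$ of the matrix $\hat J\diag(k_+,k_-)$ is less than one.

At a stable solution the Jacobian of (\ref{two}) is block diagonal in $\omega$ and
$\alpha$. Both blocks are invertible, because $|dg_\pm/d\omega_\pm|\le k_\pm$. By the
implicit function theorem the solution persists under small changes of the
parameters. For small $\eta>0$ it has $\alpha>0$, and so it is the solution
$\bM$. Thus $2\partial_z\Phi_N(z,0)=(g_++g_-)/2$ is analytic nearby, and $\rho$
vanishes there.

For $j=0$ we have the scalar GOE equations. Any limit point of their solution as
$\eta\to0$ has $k\le1$ and $\alpha(1-k)=0$. If $k=1$, then $g=\bar\omega-i\gamma m/D$.
This gives $x=2\re\omega$, $y=\gamma m/D$ and $\gamma-y=\gamma(1-m)/D'$. With
$D-D'=\gamma(2\im\omega+\gamma)$ it follows that $4\alpha^2=f(y)-x^2$. So a stable
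solution exists everywhere outside the cloud (\ref{goe}). For small $j$ it persists
on any given compact set outside the cloud.

At the top of the cloud, $z=-iy_*$, we have $\omega=it$, and the $\omega$-block of
the Jacobian has the eigenvalues $1$ and $2$. The solution with $\alpha=0$ therefore
continues analytically in $z$, $j$ and $\varepsilon$, and its $\Lambda$ is even in
$x$. For $j=0$ one finds $\partial_y\Lambda=\mu_3\equiv mr_1^3+(1-m)r_2^3>0$ at this
point. The level line $\Lambda=1$ is $x^2=f(y)$, with $f'(y_*)>0$, so that
$\partial_x^2\Lambda<0$. Both signs persist nearby for small $j$. Consequently
$y_g\ge y(j)$, where $y(j)$ solves $\Lambda=1$ at $x=0$.

We compute $y(j)$ to first order. Put $\omega_\pm=i(t+\tau_0\pm\tau_1)$. The
difference and the sum of the two equations for $\omega$ give, up to $O(j^2)$,
\[
 \tau_1=-j\varepsilon(r_2-r_1) ,\qquad
 y(j)-y_*=-2\tau_0+\varepsilon\tau_1(r_2^2-r_1^2) .
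\]
The condition $\Lambda=1$ reads $\frac12(k_++k_-)=1-\frac j4(k_+-k_-)^2+O(j^2)$, or
\[
 -2\mu_3\tau_0+2\varepsilon\tau_1(r_2^3-r_1^3)=-j\varepsilon^2(r_2^2-r_1^2)^2 .
\]
Eliminating $\tau_0$ and using $(r_1+r_2)\mu_3=r_1^2+r_2^2+\theta(1-\theta)$, we get
\begin{equation}\label{pert}
 y(j)=y_*+j\,\varepsilon^2\,\frac{(r_2-r_1)^2\,\theta\,(\theta-1)}{\mu_3}+O(j^2) .
\end{equation}
For $m>m_c$ we have $\theta>1$, and a small $j>0$ gives $y_g>y_*$. For $m<m_c$ a
small $j<0$ does the same. Finally, at a fixed small $j>0$ the function $y(j)$ is
smooth and even in $\varepsilon$, and equals $y_*$ at $\varepsilon=0$. Hence
$y_g\ge y_*-O(\Delta^2)$ as $\varepsilon\to0$. This proves (D).

\medskip
In conclusion, the band structure is visible already in the one-point
characteristics of scattering, and it drops out exactly when the local density of
channels (\ref{Delta}) is asymptotically uniform. For positive semidefinite
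profiles and $m\le m_c$, every other arrangement puts a finite fraction of all
resonances inside the GOE gap. Above $m_c$ a suitable modulation of the channels
widens the gap instead. These statements concern the limiting distribution, and
say nothing about a vanishing fraction of exceptional poles. The largest gap
attainable for $m>m_c$ remains to be found.

\end{document}
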